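\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ii}{\mathbf i}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\A}{\mathcal A}
\newcommand{\Ub}{\overline U}
\newcommand{\Uh}{\widehat U}

\begin{document}

\title{Perfect t-embeddings and polygons on a hyperboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chelkak, Laslier and Russkikh asked whether every sufficiently non-degenerate weighted planar bipartite graph has a perfect t-embedding. We prove that it does, and we find the exact non-degeneracy condition. If every edge lies in a perfect matching, then a perfect t-embedding exists if and only if the graph is a brace or a cycle, whatever the weights. A brace with outer face of degree $2k$ and generic weights has finitely many perfect t-embeddings up to Lorentz transformations, and at least $k-1$ of them.

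The boundary of a perfect t-embedding lifts to a polygon on the one-sheeted hyperboloid. Adapting the approach of Danciger, Maloni and Schlenker to polyhedra inscribed in a quadric, we obtain this polygon as a critical point of a balanced length function on ideal polygons.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Perfect t-embeddings}

The dimer model is the study of random perfect matchings of a graph with positive edge weights. For planar bipartite graphs, Kenyon, Lam, Ramassamy and Russkikh \cite{KLRR} and Chelkak, Laslier and Russkikh \cite{CLR1} introduced drawings of the dual graph adapted to the weights, now called t-embeddings. In \cite{CLR2}, Chelkak, Laslier and Russkikh singled out the \emph{perfect} ones. They proved that, under regularity and convergence assumptions on a sequence of perfect t-embeddings, the gradients of the height correlations converge to those of the Gaussian free field. They left open whether perfect t-embeddings exist in general, and whether they are unique. This article answers both questions.

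Throughout, $G$ is a finite simple plane bipartite graph with at least four vertices. Its black vertices, white vertices and edges form the sets $B$, $W$ and $E$. We assume that $G$ is \emph{elementary}: it is connected, and every edge lies in a perfect matching. Then $|B|=|W|$ and $G$ is $2$--connected \cite{LP}. Let $z_1,\dots,z_{2k}$ be the vertices of the outer cycle in counterclockwise order, with $z_j$ white for $j$ odd. All other vertices are called \emph{interior}.

The \emph{augmented dual} $G^*$ has an inner vertex for each bounded face of $G$, and an outer vertex $v_j$ beyond each edge $z_jz_{j+1}$. Its edges are the duals of the edges of $G$, together with the sides $v_{j-1}v_j$. Its bounded faces correspond to the vertices of $G$ and inherit their colours.

\begin{defi}
A \emph{t-embedding} of the weighted graph $G$ is an orientation-preserving straight-line embedding $T$ of $G^*$ in $\CC$, with non-degenerate convex bounded faces, such that:
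\begin{enumerate}
\item the lengths of the dual edges equal the weights, up to multiplication by positive functions of the black and of the white endpoint;
\item at each inner vertex the black angles sum to $\pi$, as do the white angles.
\end{enumerate}
It is \emph{perfect} if the lines containing the outer sides are tangent to the unit circle, and the third edge at each $T(v_j)$ bisects the interior angle and points toward the origin. As in \cite{CLR2}, the outer polygon need not be convex.
\end{defi}

Write $N(X)$ for the set of neighbours of a set $X$ of vertices. The graph $G$ is a \emph{brace} if $|N(X)|\ge |X|+2$ for every set $X$ of vertices of one colour with $1\le |X|\le |B|-2$. Equivalently, deleting any two black and any two white vertices leaves a graph with a perfect matching. Braces are the indecomposable pieces of bipartite matching theory.

\begin{theorem}\label{thm:main}
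For an elementary plane bipartite graph $G$, the following are equivalent.
\begin{enumerate}
\item[(A):] $G$ has a perfect t-embedding for all positive weights.
\item[(S):] $G$ has a perfect t-embedding for some positive weights.
\item[(B):] $G$ is a brace or a cycle.
\end{enumerate}
\end{theorem}

In particular, existence depends neither on the weights nor on the choice of outer face. We do not address the regularity assumptions needed in \cite{CLR2} to pass to a scaling limit.

\subsection{Earlier constructions}

For an outer face of degree four, t-embeddings were constructed in \cite{KLRR}, and this covers perfect ones; see \cite{CLR2}. Explicit perfect t-embeddings are known for special families, notably Aztec diamonds, tower graphs and regular hexagons \cite{CR,BNR1,BNR2}.

Galashin \cite{Ga} proved that non-degenerate graphs have t-embeddings for any outer degree, without the perfect boundary condition. He describes t-embeddings by pairs of planes attached to a point of the nonnegative Grassmannian, and we use that point of view. As we recall it, his paper also reformulates the perfect condition in these terms and discusses failure of uniqueness, so we claim no priority for either observation. To our knowledge, general existence, the characterization in Theorem~\ref{thm:main} and the count in Theorem~\ref{thm:index} below are new.

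\subsection{A length function on ideal polygons}

Danciger, Maloni and Schlenker \cite{DMS} encode points on the hyperboloid by two ideal polygons, one for each ruling. They construct polyhedra inscribed in the cylinder as critical points of a weighted sum of lengths on an ideal polygon. The weights are \emph{balanced}, meaning that they sum to zero at each vertex, so that no choice of horocycles is involved. We apply these ideas to the boundary of a perfect t-embedding.

The weights on $G$ determine a $k$--dimensional subspace $C\subset\R^{2k}$ (Section~\ref{sec:C}). We think of $\lambda\in C\otimes\CC$ as a sequence of vectors in the plane. Set $[i,j]=\operatorname{Im}(\lambda_i\overline{\lambda_j})$, and
\[
L(\lambda)=\sum_{j=1}^{2k}(-1)^j\log[j,j+1].
\]
A non-zero plane vector defines a horocycle in $\mathbb H^2$, and $2\log[j,j+1]$ is the signed distance between consecutive horocycles. Thus $2L$ is a length function with the balanced weights $(-1)^j$. It depends only on the plane spanned by $\operatorname{Re}\lambda$ and $\operatorname{Im}\lambda$. We consider it on an open subset $U(C)$ of the Grassmannian $\Gr_2(C)$, defined in Section~\ref{sec:polygons}.

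\begin{theorem}\label{thm:var}
Let $G$ be a weighted brace. The perfect t-embeddings of $G$, up to Lorentz transformations, are in bijection with the critical points of $L$ on $U(C)$.
\end{theorem}

Unlike the length functions of \cite{DMS}, the function $L$ does not lead to a convex minimization problem. We replace convexity by a computation of the \emph{total index}, that is, the Poincar\'e--Hopf index of the gradient around the whole critical set.

\begin{theorem}\label{thm:index}
Let $G$ be a weighted brace with outer face of degree $2k$. The critical set of $L$ on $U(C)$ is compact and has total index $(-1)^k(k-1)$. For almost all weights, it is finite and has at least $k-1$ elements.
\end{theorem}

When $k=2$, the space $\Gr_2(C)$ is a point and the perfect t-embedding is unique up to Lorentz transformations. For every brace with $k\ge3$, uniqueness fails for almost all weights.

\subsection{Strategy of the proofs and organization}

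Call a subspace $C\in\Gr_k(\R^{2k})$ \emph{admissible} if its Pl\"ucker coordinates $\Delta_I$ are nonnegative, and are positive whenever $I$ is the set of odd indices, the set of even indices, or is obtained from one of these by exchanging a single element. Section~\ref{sec:background} sets up the notation and proves:

\begin{prop}\label{prop:adm}
The subspace $C$ of a weighted brace is admissible.
\end{prop}

Theorem~\ref{thm:var} is proved in Section~\ref{sec:length}. Theorem~\ref{thm:index} rests on the next three statements, proved in Sections~\ref{sec:proper}, \ref{sec:rigid} and~\ref{sec:top}.

\begin{lemma}\label{lem:proper}
For admissible $C$, the critical set of $L$ on $U(C)$ is compact, and its total index does not depend on $C$.
\end{lemma}

\begin{lemma}\label{lem:generic}
For a brace with almost any weights, all critical points of $L$ on $U(C)$ are non-degenerate.
\end{lemma}

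\begin{prop}\label{prop:index}
There is an admissible $C_0$ for which the total index is $(-1)^k(k-1)$.
\end{prop}

The remaining implication of Theorem~\ref{thm:main} is proved in Section~\ref{sec:nec}:

\begin{prop}\label{prop:nec}
If $G$ has a perfect t-embedding, then $G$ is a brace or a cycle.
\end{prop}

\section{Dimers, the Grassmannian, and the hyperboloid}\label{sec:background}

\subsection{Kasteleyn matrices}

A \emph{Kasteleyn matrix} $K=(K(b,w))$ is the weighted $B\times W$ adjacency matrix, with signs whose product around each bounded face of degree $2d$ is $(-1)^{d+1}$. We use Kasteleyn's lemma \cite{Ka}: the product of the signs along a cycle of length $2d$ enclosing $m$ vertices is $(-1)^{d+m+1}$. It holds for any connected plane bipartite graph, an edge being counted twice if it has the same face on both sides. Consequently, two matchings contribute with the same sign to a minor of $K$ if each cycle of their union encloses an even number of vertices.

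The outer cycle of $G$ has sign $(-1)^{k+1}$. After changing signs of rows and columns, we may assume that $K$ is positive on $z_jz_{j+1}$ for $1\le j<2k$ and has sign $(-1)^{k-1}$ on $z_{2k}z_1$. Accordingly, all boundary sequences $c$ are extended to integer indices by
\[
c_{j+2k}=(-1)^{k-1}c_j .
\]
With this convention every boundary edge behaves as a positive one.

In an elementary plane bipartite graph, every face, including the outer one, is bounded by an alternating cycle of some perfect matching \cite{ZZ}. So the interior vertices of $G$ have a perfect matching. We fix one, and call matched vertices \emph{partners}. Direct its edges from white to black, and all other edges of $G$ from black to white. Black boundary vertices are then sources, and white boundary vertices are sinks.

\subsection{The boundary subspace}\label{sec:C}

Let $F$ be a function on $W$ such that $KF$ vanishes at interior black vertices. Let $H$ be a function on $B$ such that $K^TH$ vanishes at interior white vertices. Their \emph{boundary sequences} are
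\begin{equation}\label{eq:bdry}
\lambda_j=\begin{cases}F(z_j)& j\text{ odd},\\ (KF)(z_j)& j\text{ even},\end{cases}
\qquad
\mu_j=\begin{cases}(K^TH)(z_j)& j\text{ odd},\\ H(z_j)& j\text{ even}.\end{cases}
\end{equation}
The interior block of $K$ is invertible by Kasteleyn's lemma. Let $M$ be its Schur complement, a $k\times k$ matrix. Then $F$ and $H$ are determined by their boundary sequences, and the real boundary sequences form the spaces
\[
C=\{c: c_{\rm even}=Mc_{\rm odd}\},\qquad C'=\{c': c'_{\rm odd}=M^Tc'_{\rm even}\}.
\]
Note that $C'$ is the orthogonal of $C$ for the form $\sum_j(-1)^jc_jc'_j$.

We need the following form of the boundary measurement theorem \cite{Po,Sp}. \emph{Up to a common factor, $\Delta_I(C)$ is the weighted number of perfect matchings of the graph obtained from $G$ by deleting the white $z_j$ with $j\in I$ and the black $z_j$ with $j\notin I$.} To match the setting of \cite{Sp}, attach a white leaf to each black boundary vertex. Our signs at the boundary are the right ones because they make the coefficients of $c_{j\pm1}$ in $(Mc)_j$ positive.

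In particular, the entry of $M$ indexed by boundary vertices $b$ and $w$ is non-zero if and only if there is a directed path from $b$ to $w$.

Let $C$ be any subspace with nonnegative Pl\"ucker coordinates. Fix $j$, let $I$ be the set of indices of the opposite parity, and suppose $\Delta_I>0$. Cramer's rule gives, for $c\in C$,
\begin{equation}\label{eq:rel}
c_j=\sum_{m=0}^{k-1}(-1)^m\,p_{j,m}\,c_{j+1+2m},\qquad p_{j,m}\ge0 .
\end{equation}
Here $p_{j,m}\Delta_I$ is the Pl\"ucker coordinate obtained by exchanging $j+1+2m$ for $j$. For $j$ even, these relations are the rows of $M$. The rows of $M^T$ have the same sign pattern. If $C$ is admissible, then $M$ is invertible and \eqref{eq:rel} holds for all $j$ with all $p_{j,m}>0$. By transposition, the same is then true of $C'$.

\begin{proof}[Proof of Proposition~\ref{prop:adm}]
The graph $G$ and its interior have perfect matchings. So does $G$ minus any black and any white vertex, since $G$ is elementary \cite{LP}. It remains to show that each black boundary vertex $b$ reaches each white boundary vertex by a directed path.

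Suppose not. Since $b$ reaches its two neighbours on the outer cycle, there are white boundary vertices $w_1,w_2$ reached by $b$ that bound an open arc avoiding $b$ and containing $m\ge1$ white vertices, none of them reached by $b$. This arc contains $m+1$ black vertices. No black boundary vertex outside the arc reaches a white vertex of the arc, because its path would meet the path from $b$ to $w_1$ or to $w_2$.

Let $Y$ be the set of white vertices from which a white vertex of the arc can be reached, including those of the arc. A neighbour of $Y$ is either the partner of an interior vertex of $Y$ or a black vertex of the arc. Hence $|N(Y)|\le|Y|+1$. As $w_1,w_2\notin Y$, the graph $G$ is not a brace.
\end{proof}

\subsection{Polygons on the hyperboloid}\label{sec:polygons}

For a $2k$--periodic sequence of angles $\varphi$, put $\alpha_j=\pi-\varphi_{j-1}-\varphi_j$, and define the convex set
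\[
\A_k=\Big\{\varphi:\ \varphi_j>0,\quad \alpha_j\ge0,\quad \sum_{j=1}^{2k}\varphi_j=(k-1)\pi\Big\}.
\]
The $\alpha_j$ of either parity sum to $\pi$. We say that a sequence $\lambda$ \emph{has angles} $\varphi$ if
\[
\lambda_j=r_je^{-\ii\theta_j},\qquad r_j\ge0,\qquad \theta_{j+1}-\theta_j=\varphi_j .
\]
It is a \emph{configuration} if $\varphi\in\A_k$ and all $r_j>0$, and a \emph{strict} configuration if moreover all $\alpha_j>0$. In a strict configuration, the lines $\R\lambda_j$ of either parity are the vertices, in cyclic order, of an ideal $k$--gon.

We have $[j,j+1]=r_jr_{j+1}\sin\varphi_j$ and $[j-1,j+1]=r_{j-1}r_{j+1}\sin\alpha_j$. So the connected group $\mathrm{GL}_2^+(\R)$, acting on $\CC=\R^2$, preserves configurations and each condition $\alpha_j=0$. Let $\Ub(C)\subset\Gr_2(C)$ be the set of planes spanned by the real and imaginary parts of a configuration in $C\otimes\CC$. The strict configurations give a subset $U(C)$, which is open in $\Gr_2(C)$.

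For a configuration, set
\[
\ell_j=\cot\varphi_{j-1}+\cot\varphi_j,\qquad
S_j=\frac{\ell_j}{r_j^2}=\frac{[j-1,j+1]}{[j-1,j]\,[j,j+1]} .
\]
These numbers are nonnegative, and vanish exactly when $\alpha_j=0$. The linear relation among three plane vectors reads
\begin{equation}\label{eq:three}
S_j\lambda_j=\frac{\lambda_{j-1}}{[j-1,j]}+\frac{\lambda_{j+1}}{[j,j+1]} .
\end{equation}

Now let $\lambda$ be strict. Put $\tau_j=(-1)^je^{-2\ii\theta_j}$ and
\begin{equation}\label{eq:polygon}
V_j=\tau_j(\cot\varphi_j-\ii)=\tau_{j+1}(-\cot\varphi_j-\ii).
\end{equation}
The side $V_j-V_{j-1}=\ell_j\tau_j=(-1)^jS_j\lambda_j^2$ lies on a tangent to the unit circle. It subtends the counterclockwise angle $\alpha_j$ at the origin. These angles sum to $2\pi$, so the polygon $V$ is simple and star-shaped. Its interior angle at $V_j$ is $2\varphi_j$, and is bisected by the segment to the origin.

The points $(V_j,(-1)^j\cot\varphi_j)$ lie on the hyperboloid $|z|^2-t^2=1$ in $\CC\times\R$. Consecutive ones differ by the light-like vectors $(-1)^jS_j(\lambda_j^2,|\lambda_j|^2)$, so the lifted polygon follows the two rulings alternately. The action of $\mathrm{SL}_2(\R)$ on $\lambda$ induces that of $\mathrm{SO}_0(2,1)$ on the lifted polygon. These are the Lorentz transformations of Theorem~\ref{thm:var}.

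\section{The length function and t-embeddings}\label{sec:length}

\subsection{The gradient of the length function}

\begin{lemma}\label{lem:grad}
A configuration $\lambda\in C\otimes\CC$ defines a critical point of $L$ on $\Gr_2(C)$ if and only if the sequence $S\lambda=(S_j\lambda_j)$ lies in $C'\otimes\CC$.
\end{lemma}

\begin{proof}
Collecting the terms in $\dot\lambda_j$ and using \eqref{eq:three}, we find
\[
dL(\dot\lambda)=\sum_j(-1)^j\operatorname{Im}\big(\dot\lambda_j\,\overline{S_j\lambda_j}\big).
\]
This vanishes for all $\dot\lambda\in C\otimes\CC$ exactly when $S\lambda\in C'\otimes\CC$.
\end{proof}

\subsection{From embeddings to critical points}\label{sec:forward}

We use the Coulomb gauges of \cite{KLRR}. Let $F,H$ be complex functions as in Section~\ref{sec:C}. Assign the vector
\begin{equation}\label{eq:dT}
-H(b)K(b,w)F(w)
\end{equation}
to the edge dual to $bw$, oriented counterclockwise around $b$. Assign $(-1)^j\mu_j\lambda_j$ to the side from $v_{j-1}$ to $v_j$. By \eqref{eq:bdry} every face closes up, so these vectors define a map $T:G^*\to\CC$ up to translation. At $v_j$, the turning angles of the black and of the white face are, respectively,
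\begin{equation}\label{eq:turn}
\pi+\arg(\lambda_{j+1}/\lambda_j)\qquad\text{and}\qquad\pi+\arg(\mu_{j+1}/\mu_j).
\end{equation}

Suppose that $T$ is a perfect t-embedding of an elementary graph. At an inner vertex of degree $2d$, multiply the ratios of consecutive sides over the $d$ black corners. The product has argument $d\pi-\pi$, and its modulus is the alternating product of the weights. It therefore equals the corresponding alternating product of entries of $K$. Hence the edge vectors have the form \eqref{eq:dT} for nowhere vanishing $F,H$, unique up to $(F,H)\mapsto(aF,H/a)$. Since the faces close up, $F$ and $H$ are as in Section~\ref{sec:C}.

Let $2\varphi_j$ be the interior angle at $T(v_j)$. The triangle formed by the $j$-th side and the origin has height one and base angles $\varphi_{j-1},\varphi_j$. So $\alpha_j>0$, this side has length $\ell_j$, and $\varphi\in\A_k$. By \eqref{eq:turn}, both $\lambda$ and $\mu$ have angles $\varphi$. We may then choose $a$, uniquely up to a real factor, so that all $\mu_j/\lambda_j$ are positive. From $|\mu_j\lambda_j|=\ell_j$ we get $\mu=S\lambda$. Thus $T$ determines a strict critical configuration, up to a real factor.

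\subsection{From critical points to embeddings}

\begin{lemma}\label{lem:nondeg}
Let $G$ be a brace, and suppose that the boundary sequence of $F$ is a strict configuration. If $w,w'$ are distinct white vertices of a bounded face, then $F(w)$ and $F(w')$ are linearly independent over $\R$. The same holds for $H$, with the colours exchanged.
\end{lemma}

\begin{proof}
We enlarge $G$ inside its outer face, on the sphere. To each black $z_j$ attach a white leaf, with matrix entry $-1$, and extend $F$ by the value $\lambda_j$ there. Next, triangulate the $k$--gon with vertices $z_1,z_3,\dots,z_{2k-1}$. In each triangle put a new black vertex, joined to the three corners. Take as its entries the coefficients of a real linear relation among the three corresponding $\lambda_j$. The enlarged matrix $\widehat K$ has two more columns than rows, and its kernel contains the independent vectors $\operatorname{Re}F$ and $\operatorname{Im}F$.

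We check that $\widehat K$ is a Kasteleyn matrix. The vectors $(-1)^m\lambda_{2m+1}$, for $0\le m<k$, turn strictly monotonically in an open half-plane. A relation among three of them therefore has signs $(+,-,+)$ up to a common factor. It follows that the quadrilateral face across a diagonal has sign $-1$. It also follows that the face across a side has sign $+1$, and this face has degree six because it contains a leaf. Both signs are as required.

Since $w$ and $w'$ share a face, no cycle avoiding them separates them. So there is no cancellation in the minor of $\widehat K$ that omits $w$ and $w'$. To see that this minor is non-zero, match the black boundary vertices with their leaves, and apply Hall's theorem to the other black vertices. We need $|N(X)|\ge|X|+2$ for each non-empty set $X$ of them. If $X$ has no new vertex, this is the brace condition. If $X$ has $t\ge1$ new vertices, these have at least $t+2$ neighbours on the outer cycle, and the remaining vertices of $X$ have their partners.

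Hence no non-zero element of $\ker\widehat K$ vanishes at both $w$ and $w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Let $\lambda$ be a strict critical configuration and $\mu=S\lambda$. By Lemma~\ref{lem:grad}, these are the boundary sequences of functions $F$ and $H$. Define $T$ by \eqref{eq:dT}, translated so that $T(v_j)=V_j$ as in \eqref{eq:polygon}. The edge lengths are correct. We must show that $T$ is an embedding and satisfies the angle condition.

Write the turning angle at a black corner as $\pi-\beta$ modulo $2\pi$. At $v_j$ we have $\beta=\varphi_j$, by \eqref{eq:turn}. At the other corners we may take $0<|\beta|<\pi$, by Lemma~\ref{lem:nondeg}. The Kasteleyn signs give $\sum\beta\equiv\pi \pmod{2\pi}$ around each inner vertex. So $\sum|\beta|\ge\pi$ there, with equality only if these $\beta$ have a common sign. As there are $|E|-2|B|+1$ inner vertices, summing over all black corners gives
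\[
\sum|\beta|\ \ge\ (|E|-2|B|+1)\pi+(k-1)\pi=(|E|+k-2|B|)\pi .
\]
On the other hand, a closed plane polygon has total absolute curvature at least $2\pi$, with equality only if it is convex and traversed once. The $|B|$ black polygons have $|E|+k$ sides in all, so the reverse inequality holds too.

We therefore have equality everywhere. All black polygons are strictly convex, and those meeting at an inner vertex have the same orientation and angle sum $\pi$. The boundary ones are positively oriented, so by connectedness all of them are. The same argument applies to the white polygons.

Thus $T$ extends to a map of the disk that is an orientation-preserving local homeomorphism in the interior and sends the boundary homeomorphically onto the simple polygon $V$. Counting preimages by the degree shows that it is an embedding. It is perfect by \eqref{eq:polygon} and \eqref{eq:turn}. This construction is inverse to that of Section~\ref{sec:forward}, and passing to the quotient by $\mathrm{SL}_2(\R)$ gives the theorem.
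\end{proof}

\section{Properness}\label{sec:proper}

All compactness statements come from the following lemma.

\begin{lemma}\label{lem:key}
Let $C$ be admissible. Let $\lambda\neq0$ lie in $C\otimes\CC$ or in $C'\otimes\CC$, and have angles $\varphi$ in the closure of $\A_k$.
\begin{enumerate}
\item If the $\lambda_j$ span $\CC$ over $\R$, then all $r_j$ and all $\varphi_j$ are positive.
\item Otherwise, $\varphi$ vanishes at some odd index and at some even index.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:rel}, the odd and the even terms of $\lambda$ have the same real span. For fixed $j$, that relation reads
\begin{equation}\label{eq:sector}
\lambda_j=\sum_{m=0}^{k-1}p_{j,m}\,r_{j+1+2m}\,e^{-\ii\psi_m},\qquad \psi_m=\theta_{j+1+2m}-m\pi,
\end{equation}
with $p_{j,m}>0$. Since $\psi_{m-1}-\psi_m=\alpha_{j+2m}$, we have
\[
\theta_{j+1}=\psi_0\ge\psi_1\ge\dots\ge\psi_{k-1}=\theta_{j-1}.
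\]
So all terms of \eqref{eq:sector} lie in a sector of opening $\pi-\alpha_j\le\pi$.

In case (1) these terms are not collinear, and their sum lies in the interior of the sector. Hence $r_j>0$ and $\theta_{j-1}<\theta_j<\theta_{j+1}$.

In case (2), choose an odd $i$ with $r_i>0$. Let $j$ be the first even index after $i$ with $\alpha_j>0$. Then $\theta_{j-1}\equiv\theta_i\pmod\pi$. The non-zero terms of \eqref{eq:sector} lie on the line $\R\lambda_i$, and the sector has opening less than $\pi$, so they all have $\psi_m=\theta_{j-1}$. Hence $\lambda_j\ne0$ and $\varphi_{j-1}=0$. In the same way, the last even index $j'$ before $i$ with $\alpha_{j'}>0$ satisfies $\varphi_{j'}=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:proper}]
Let $C_n\to C$ be admissible subspaces and $P_n\in\Ub(C_n)$. Represent $P_n$ by a configuration with orthonormal real and imaginary parts. A subsequence converges, together with its angles. The limit spans $\CC$, so it is a configuration by Lemma~\ref{lem:key}(1). Thus the family $\Ub(C)$ is proper over the set of admissible subspaces, and $L$ is smooth near it.

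Suppose a configuration $\lambda$ is critical for $L$ on $\Gr_2(C)$. Then $S\lambda\in C'\otimes\CC$ is non-zero and has the same angles $\varphi_j>0$. By Lemma~\ref{lem:key}, all $S_j$ are positive, so $\lambda$ is strict.

The critical sets therefore form a proper family inside the open sets $U(C)$. By homotopy invariance, their total index is locally constant in $C$. Finally, the totally positive Grassmannian is connected and dense in the nonnegative one \cite{Po}. The admissible subspaces lie between the two, so they form a connected set.
\end{proof}

\section{Rigidity}\label{sec:rigid}

Let $G$ be elementary and let $\lambda\in C\otimes\CC$ be a strict configuration. For $j$ even, put
\[
(Dc)_j=\frac{[j,j+1]}{[j-1,j+1]}\,c_{j-1}+\frac{[j-1,j]}{[j-1,j+1]}\,c_{j+1},\qquad R=M-D .
\]
By \eqref{eq:three}, we have $R\lambda_{\rm odd}=0$ and $D^T(S\lambda)_{\rm even}=(S\lambda)_{\rm odd}$. If $\lambda$ is critical, it follows that $R^T(S\lambda)_{\rm even}=0$ as well.

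\subsection{A maximum principle}

List the odd indices of any period as $j_0<\dots<j_{k-1}$. In suitable real linear coordinates on $\CC$,
\[
(-1)^m\lambda_{j_m}=\rho_m(1,x_m),\qquad\rho_m>0,\qquad x_0<\dots<x_{k-1}.
\]
Given a real vector $c$ on the odd indices, write $(-1)^mc_{j_m}=\rho_my_m$. We call the polygonal line through the points $(x_m,y_m)$ the \emph{profile} of $c$. Its segment from $m$ to $m+1$ is labelled by the even index $j_m+1$.

\begin{lemma}\label{lem:slope}
Suppose $Rc=0$, and let $j$ label a segment of largest or smallest slope in the profile of $c$. Then row $j$ of $M$ vanishes in every column whose point is not on the line of that segment. If $\lambda$ is critical, the same holds for $R^T$ and $M^T$, with the parities exchanged.
\end{lemma}

\begin{proof}
Let $j=j_m+1$. By \eqref{eq:rel}, row $j$ of $R$ is, up to sign, the linear form
\[
\sum_{l>m+1}n_ly_l-\sum_{l<m}n_ly_l+(\text{terms in }y_m,y_{m+1}).
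\]
Here $n_l\ge0$, and $n_l$ vanishes exactly when the corresponding entry of $M$ does. The form kills affine functions of $x$, because $R\lambda_{\rm odd}=0$. Subtract one so that $y_m=y_{m+1}=0$. Then $y$ is monotone, so all terms in the expression have the same sign, and each of them must vanish. For $R^T$, use $S\lambda$ in place of $\lambda$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:generic}}

For a brace, $M$ has no zero entry. By Lemma~\ref{lem:slope}, every element of $\ker R$ has an affine profile. So $\ker R$ is the plane spanned by the real and imaginary parts of $\lambda_{\rm odd}$.

Identify $\Gr_2(C)$ with $\Gr_2(\R^k)$ using the odd coordinates. For $j$ even, let $t_j^\pm$ be the weight of the edge $z_jz_{j\pm1}$. Varying it changes only $\lambda_j$, at the rate $\lambda_{j\pm1}$. Hence
\[
\frac{\partial L}{\partial t_j^-}=\frac{[j-1,j+1]}{[j,j+1]},\qquad
\frac{\partial L}{\partial t_j^+}=-\frac{[j-1,j+1]}{[j-1,j]} .
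\]
Up to sign, these are the reciprocals of the entries of $D$. Suppose a variation $\dot\lambda$, with the weights fixed, kills the differentials of all these functions. Then $\dot D=0$, so $R\dot\lambda_{\rm odd}=0$, and the variation is trivial in $\Gr_2(\R^k)$. These differentials therefore span the cotangent space.

It follows that $dL$, as a family of one-forms parameterized by the weights, is transverse to the zero section. Sard's theorem completes the proof. \qed

\section{Necessary conditions: proof of Proposition~\ref{prop:nec}}\label{sec:nec}

Assume that $G$ has a perfect t-embedding. Let $\lambda$ be the strict critical configuration given by Section~\ref{sec:forward}.

\subsection{Sets of interior vertices}

\begin{lemma}\label{lem:interior}
Every non-empty set $X$ of interior vertices of one colour satisfies $|N(X)|\ge|X|+2$.
\end{lemma}

\begin{proof}
Say $X$ is black. Let $\Gamma$ be the subgraph formed by the $e$ edges incident to $X$. Treating components separately, we may assume $\Gamma$ is connected. The angles of the polygons of $X$ sum to $(e-2|X|)\pi$. Distribute them among the $e-|X|-|N(X)|+2$ faces of $\Gamma$. Each face receives a positive amount.

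A bounded face of $\Gamma$ is a union of bounded faces of $G$, each with black angle sum $\pi$. Its black corners not belonging to $X$ make up whole polygons. So it receives a multiple of $\pi$. The unbounded face then does too. Each face thus receives at least $\pi$, which is the required inequality.
\end{proof}

\subsection{Sets meeting the boundary}

Consider $m$ consecutive boundary vertices of one colour, with $1\le m\le k-2$. We call them a \emph{closed block} if their rows (or columns) in $M$ vanish outside their $m+1$ neighbours along the outer cycle.

\begin{lemma}\label{lem:block}
If there is a closed block, then $G$ is a cycle.
\end{lemma}

\begin{proof}
Say the block is black, of size $m$. Its rows in $R$ are supported on $m+1$ columns and kill a plane there, so they are linearly dependent. This gives a non-zero vector in $\ker R^T$ supported on the block. List the even indices so that the block contains neither end of the list. The profile of this vector has a positive largest slope and a negative smallest slope, both attained among the $m+1$ segments touching the block.

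By Lemma~\ref{lem:slope}, a maximal run of segments of either extreme slope labels a white closed block. One of these has size at most $(m+1)/2$. Repeating the argument, we reach a closed block of size one. When $m=1$, the argument shows that both neighbours are closed blocks of size one. So every boundary vertex is a closed block, and $M$ is supported on the edges of the outer cycle.

Suppose there is an interior black vertex $b$. Apply Lemma~\ref{lem:interior} to the set of black vertices reachable from $b$. Its neighbours are its partners and the reachable white boundary vertices, so there are at least two of the latter. Likewise, the partner of $b$ is reachable from at least two black boundary vertices. Then $M$ has a $2\times2$ submatrix without zeros, which is impossible since $k\ge3$. So $G$ has no interior vertex. It has no chord either, as a chord gives a non-zero entry of $M$.
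\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
Suppose $G$ is not a brace. Then there is a set $X$, say black, with $1\le|X|\le|B|-2$ and $|N(X)|\le|X|+1$. The set $Y=W\setminus N(X)$ is non-empty and satisfies $|N(Y)|\le|B|-|X|\le|Y|+1$. By Lemma~\ref{lem:interior}, both $X$ and $Y$ meet the boundary.

Let $X$ contain $m$ boundary vertices. Then $1\le m\le k-2$, since the two boundary neighbours of a boundary vertex of $Y$ are not in $X$. These $m$ vertices have at least $m+1$ neighbours along the outer cycle, with equality only if they are consecutive. The other vertices of $X$ have $|X|-m$ partners. This already accounts for all of $N(X)$. So the $m$ vertices are consecutive, and directed paths starting from them stay in $X\cup N(X)$. They form a closed block, and Lemma~\ref{lem:block} applies.
\end{proof}

\section{Topological arguments}\label{sec:top}

Let $C_0$ be the real subspace whose complexification is spanned by the sequences $j\mapsto e^{\ii\pi mj/k}$, where $m=-\frac{k-1}2,-\frac{k-3}2,\dots,\frac{k-1}2$. By Vandermonde's formula, $\Delta_I(C_0)$ is proportional to the product of $\sin\frac{\pi(j-i)}{2k}$ over $i<j$ in $I$. So $C_0$ is admissible. No sum of two of the frequencies is congruent to $k$ modulo $2k$, hence
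\begin{equation}\label{eq:iso}
\sum_j(-1)^jc_jc'_j=0\qquad\text{for all }c,c'\in C_0 .
\end{equation}

\subsection{The topology of the space of configurations}

Write $\Ub=\Ub(C_0)$. It is compact by Section~\ref{sec:proper}. Let $\Uh$ be the space of configurations in $C_0\otimes\CC$ modulo $\CC^*$. It is a bundle over $\Ub$ with contractible fibre $\mathrm{GL}_2^+(\R)/\CC^*$. Let $\mathcal B$ be the image of $\A_k$ under $\varphi\mapsto\alpha$. This is a convex set of dimension $2k-2$.

\begin{lemma}\label{lem:chart}
At a configuration in $C_0\otimes\CC$, the possible variations of $\theta$ form the hyperplane
\begin{equation}\label{eq:tangent}
\sum_j(-1)^jr_j^2\,\dot\theta_j=0 .
\end{equation}
The map $\alpha:\Uh\to\mathcal B$ is a diffeomorphism.
\end{lemma}

\begin{proof}
A variation with $\dot\theta=0$ has the form $\dot\lambda_j=r'_je^{-\ii\theta_j}$ with $r'$ real. If $r'$ were not proportional to $r$, some $r+tr'$ would be nonnegative and non-zero, with a vanishing entry. This contradicts Lemma~\ref{lem:key}. So the map $\dot\lambda\mapsto\dot\theta$ has rank $2k-1$. Applying \eqref{eq:iso} to $\overline\lambda$ and $\dot\lambda$, and taking imaginary parts, identifies its image with \eqref{eq:tangent}.

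The kernel of $\dot\theta\mapsto\dot\alpha$ is spanned by the constant sequence and by $(-1)^j$. The hyperplane \eqref{eq:tangent} contains the first and not the second. Hence $\alpha:\Uh\to\mathcal B$ is a local diffeomorphism.

It is also proper. Take configurations of norm one whose images converge to $\alpha(\varphi')$, with $\varphi'\in\A_k$. A subsequential limit has angles $\varphi_j=\varphi_j'+(-1)^js$ for some $s$. These cannot vanish at indices of both parities, so the limit is a configuration by Lemma~\ref{lem:key}.

It remains to check that one fibre is a single point. Take $\alpha_j=\pi/k$ for all $j$. This fibre contains $\lambda^0_j=e^{-\ii\pi(k-1)j/2k}$. Any other element is $(\zeta_j\lambda^0_j)$, where $\arg\zeta_j$ depends only on the parity of $j$. Since $C_0$ is shift invariant, we may average $\zeta$ over shifts by two without changing these arguments. The average has the form $a+(-1)^jb$. As $((-1)^j\lambda^0_j)$ is not in $C_0\otimes\CC$, we get $b=0$. So the given element has the angles of $\lambda^0$, and it is a multiple of $\lambda^0$ by the first paragraph.
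\end{proof}

Thus $\Ub$ is a compact manifold with corners, whose faces are given by the conditions $\alpha_j=0$. For $I\subset\{1,\dots,k\}$, define the closed face
\[
\Ub_I=\{\alpha_{2a}=\alpha_{2a+1}=0\ \text{ for all }a\notin I\},
\]
and let $U_I$ be its open part, where no other $\alpha_j$ vanishes.

If $|I|\le1$, then $\Ub_I$ is empty, because the even $\alpha_j$ are less than $\pi$ and sum to $\pi$. If $|I|\ge2$, the corresponding face of $\A_k$ is non-empty. Indeed, start from a point of $\A_{|I|}$ and insert, for each $a\notin I$, the angles $\varphi_{2a}=\pi-\varphi_{2a-1}$ and $\varphi_{2a+1}=\varphi_{2a-1}$. By Lemma~\ref{lem:chart}, $\Ub_I$ then has the homotopy type of a non-empty convex set, so
\begin{equation}\label{eq:chi}
\chi(\Ub_I)=1\qquad\text{for }|I|\ge2 .
\end{equation}

\subsection{The length function on the faces}

We recall Morse's formula for a smooth function $f$ on a compact manifold with corners $X$. Near a point $x$, let $X$ be given by independent inequalities $g_j\ge0$ with $g_j(x)=0$. Call $x$ \emph{stationary} if $df=\sum\nu_j\,dg_j$ at $x$, with all $\nu_j\ge0$.

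\emph{Suppose that all the multipliers $\nu_j$ are positive at every stationary point. Then the stationary points in each open face form a compact set, and $\chi(X)$ is the sum over the faces of the index of the gradient of the restriction of $f$ around this set.}

When the stationary points are non-degenerate on their faces, this follows from the cell attachment theorem of constrained Morse theory \cite{JJT}. The general case follows by a small perturbation, which preserves positivity of the multipliers and each of the indices.

\begin{lemma}\label{lem:faces}
The stationary points of $L$ on $\Ub_I$ are exactly the critical points of the restrictions of $L$ to the faces $U_J$ with $J\subset I$. At each of them, all multipliers are positive.
\end{lemma}

\begin{proof}
We compute on $\Uh$. Since $L=\sum(-1)^j\log\sin\varphi_j$, we have
\[
dL=-\sum_j(-1)^j\ell_j\,d\theta_j,\qquad d\alpha_j=d\theta_{j-1}-d\theta_{j+1}.
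\]
Consider a critical point of $L$ on an open face, and let $Z=\{j:\alpha_j=0\}$. Write $dL=\sum\nu_j\,d\alpha_j$, with $\nu_j=0$ for $j\notin Z$. By \eqref{eq:tangent}, there is a constant $\kappa$ such that
\[
(-1)^j(\nu_{j+1}-\nu_{j-1})=\kappa r_j^2-\ell_j\qquad\text{for all }j .
\]
Summing over even $j$ shows that $\kappa>0$. Since $\ell_j=0$ on $Z$, we obtain
\begin{equation}\label{eq:nu}
\nu_{j+1}>\nu_{j-1}\ \text{ for even }j\in Z,\qquad
\nu_{j+1}<\nu_{j-1}\ \text{ for odd }j\in Z .
\end{equation}

The face is one of the $U_J$ exactly when each maximal run of consecutive elements of $Z$ begins with an even index and ends with an odd one. In that case, \eqref{eq:nu} shows that along each run the odd multipliers increase from $0$ and the even ones decrease to $0$. All of them are therefore positive.

Conversely, take a stationary point on $\Ub_I$. Call the indices $2a$ and $2a+1$, for $a\notin I$, \emph{forced}. Stationarity means that $\nu_j\ge0$ unless $j$ is forced. Suppose a run begins with an odd index $j$, so that $\nu_{j-1}=0$. By \eqref{eq:nu}, $\nu_{j+1}<0$. So $j+1$ is forced, and $j+2\in Z$. Then $\nu_{j+3}<\nu_{j+1}<0$, and the argument repeats around the whole cycle, contradicting $\nu_{j-1}=0$. The same argument run backwards shows that no run ends with an even index.
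\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:index}]
Let $\iota_J$ be the total index of $L$ on $U_J$. By Morse's formula, Lemma~\ref{lem:faces} and \eqref{eq:chi}, the sum $\sum_{J\subset I}\iota_J$ equals $1$ if $|I|\ge2$, and $0$ otherwise. M\"obius inversion gives
\[
\iota_{\{1,\dots,k\}}=\sum_{m=2}^k(-1)^{k-m}\binom km=(-1)^k(k-1).
\]
Since $U_{\{1,\dots,k\}}=U(C_0)$, this is the required index.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:index} and~\ref{thm:main}}

Let $G$ be a weighted brace. By Proposition~\ref{prop:adm}, Lemma~\ref{lem:proper} and Proposition~\ref{prop:index}, the critical set of $L$ on $U(C)$ is compact and has total index $(-1)^k(k-1)$. By Lemma~\ref{lem:generic}, for almost all weights it consists of finitely many points of index $\pm1$. There are then at least $k-1$ of them. This proves Theorem~\ref{thm:index}.

Since $k\ge2$, the total index is non-zero. So a critical point exists for all weights, and Theorem~\ref{thm:var} turns it into a perfect t-embedding.

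Now let $G$ be a cycle. Take the polygon \eqref{eq:polygon} with angles alternating between positive numbers $\varphi_1,\varphi_2$ of sum $(k-1)\pi/k$, and put the single inner vertex at the origin. The angles of each colour there are the $\alpha_j$ of one parity, so they sum to $\pi$. The alternating product of the lengths of the dual edges is $(\sin\varphi_1/\sin\varphi_2)^k$, which takes every positive value. So all weights are realized.

We have shown that (B) implies (A). Clearly (A) implies (S), and (S) implies (B) by Proposition~\ref{prop:nec}. This proves Theorem~\ref{thm:main}. \qed

\end{document}
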